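\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Derived length of Sylow subgroups]{A short proof of a character bound for the derived length of Sylow subgroups}
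\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossey, Lewis, Schaeffer Fry and Tong-Viet proved that if a finite group has $n$ irreducible characters of degree divisible by a prime $p$, then its Sylow $p$-subgroups have derived length at most $n+1$. We give a short proof. The reduction to simple groups needs only Clifford theory and the It\^o--Michler theorem. Apart from a few families of small rank, the groups of Lie type in non-defining characteristic are treated together, by means of the degrees of the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Call a character $\chi\in\Irr(G)$ \emph{$p$-singular} if $p$ divides $\chi(1)$, and write $n_p(G)$ for the number of such characters. By the It\^o--Michler theorem \cite[Theorem 7.1]{NavarroBook}, we have $n_p(G)=0$ exactly when $P$ is abelian and normal in $G$.

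Several results show that $P$ stays close to abelian when there are few $p$-singular characters. The groups with $n_p(G)=1$ are determined in \cite{GGLMNT}, and Jiang and Zeng \cite{JZ} have recently solved the corresponding problem for principal blocks. Isaacs, Moret\'o, Navarro and Tiep \cite{IMNT} showed that $P$ is metabelian if all $p$-singular characters have the same degree. Navarro \cite{Navarro} asked whether the derived length $\dl(P)$ can exceed the number of $p$-singular degrees by more than one. Counting characters in place of degrees, Cossey, Lewis, Schaeffer Fry and Tong-Viet obtained the following bound \cite[Theorem 1]{CLST}. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{th:main}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $\dl(P)\le n_p(G)+1$.
\end{theorem}

As in \cite{CLST}, induction on a minimal normal subgroup leads to a statement about simple groups \cite[Theorem 2]{CLST}, which we also reprove. Write $n_p^*(S)$ for the number of $\Aut(S)$-orbits of $p$-singular characters of $S$.

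\begin{theorem}\label{th:simple}
If $P$ is a Sylow $p$-subgroup of a finite nonabelian simple group $S$, then $\dl(P)\le n_p^*(S)$.
\end{theorem}

The main simplification concerns groups of Lie type over $\mathbb F_q$ with $p\nmid q$. In \cite{CLST}, both sides of the inequality are estimated family by family. We compare both sides with one number, the number of degrees of the Weyl group that are divisible by $p$. By a theorem of Springer, this number is at least $p^{\dl(P)-2}$. On the other hand, suppose for simplicity that the group is untwisted, and let $m$ be such a degree. An element $s$ of the dual group whose order is a primitive prime divisor of $q^m-1$ is conjugate to $s^q$. So $m$ divides the size of its class, and its whole Lusztig series is $p$-singular. Different values of $m$ give different element orders, and hence different $\Aut(S)$-orbits. No Sylow subgroup or centralizer has to be computed.

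The other steps also become shorter. The reduction no longer needs the Navarro--Tiep theorem \cite[Theorem A]{NT} or a separate treatment of $p$-solvable groups. The alternating groups need only the hook length formula, and there are no machine computations. We do still use the classification of finite simple groups, the character degrees in the Atlas for a finite list of groups, and a few known degrees for the groups of small rank in Table~\ref{tab}.

Several ingredients come from earlier work. The bound by the group order for sporadic groups, partitions close to hooks, and Lusztig series all appear in \cite{CLST}. Producing characters from primitive prime divisors is a familiar technique (see for instance \cite{MoT}), as is the use of real semisimple elements to find characters of even degree (see \cite{DNT}).

\medskip
Section~\ref{s:prelim} contains the bounds on derived lengths, and Section~\ref{s:red} reduces Theorem~\ref{th:main} to Theorem~\ref{th:simple}. In Section~\ref{s:simple} we prove Theorem~\ref{th:simple}, taking in turn the sporadic groups, the alternating groups and the groups of Lie type.

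\medskip\noindent\textbf{Notation.}
Character-theoretic notation is as in \cite{Isaacs}. We write $P^{(i)}$ for the $i$th derived subgroup of $P$, and $o(s)$ for the order of an element $s$. For $\eps=\pm1$, the group $\PSL_n(\eps q)$ is $\PSL_n(q)$ if $\eps=1$ and $\PSU_n(q)$ if $\eps=-1$.

\section{Preliminaries on derived lengths}\label{s:prelim}

The first lemma is classical. Part (c) is Taketa's argument; compare \cite[Lemma 2.3]{MST}.

\begin{lem}\label{lem:pgroup}
Let $P$ be a finite $p$-group of derived length $d\ge1$.
\begin{enumerate}[\rm(a)]
\item The nilpotency class of $P$ is at least $2^{d-1}$.
\item If $P\le\Sym_n$, then $n\ge p^d$.
\item If $P\le\GL_n(\mathbb C)$, then some element of $P$ has a primitive $p$th root of unity as an eigenvalue of multiplicity at least $p^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $P^{(i)}$ lies in the $2^i$th term of the lower central series.

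A subgroup of index $p^j$ in $P$ is reached by a subnormal series with $j$ factors of order $p$, so it contains $P^{(j)}$. Applying this to the stabilizer of a point moved by $P^{(d-1)}$ gives (b).

For (c), take $w\in P^{(d-1)}\cap\bZ(P)$ of order $p$, and an irreducible submodule $V$ of $\mathbb C^n$ on which $w$ acts nontrivially, necessarily as a scalar. Write $\dim V=p^j$. Then $V$ is induced from a linear character of a subgroup $A$ of index $p^j$. The normal subgroup $P^{(j+1)}$ lies in $A'$, so it acts trivially on $V$. Hence $j\ge d-1$.
\end{proof}

The \emph{degrees} of an irreducible Weyl group $W$ are the degrees of its basic polynomial invariants. The smallest is $2$ and the largest is the Coxeter number $h$. They are distinct except in type $D_r$ with $r\ge4$ even, where they are $2,4,\dots,2r-2$ and $r$. Odd degrees occur only in type $A_r$, in type $D_r$ with $r$ odd (the degree $r$), and in type $E_6$ (the degrees $5$ and $9$).

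\begin{lem}\label{lem:weyl}
Let $\bG$ be a simple algebraic group in characteristic $\ell>0$ with Weyl group $W$, and let $P$ be a finite $p$-subgroup of $\bG$ with $\dl(P)\ge d\ge2$.
\begin{enumerate}[\rm(a)]
\item If $p=\ell$, then $2^{d-1}<h$.
\item If $p\ne\ell$, then at least $p^{d-2}$ degrees of $W$, counted with multiplicity, are divisible by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p=\ell$, then $P$ lies in the unipotent radical of a Borel subgroup. The filtration by root heights shows that this group has class at most $h-1$, and Lemma~\ref{lem:pgroup}(a) applies.

If $p\ne\ell$, then $P$ is a nilpotent group of semisimple elements, so it normalizes a maximal torus \cite[II.5.16]{SS}. Its image in $W$ has derived length at least $d-1$. By Lemma~\ref{lem:pgroup}(c), some element of $W$ has a $\zeta$-eigenspace of dimension at least $p^{d-2}$ in the complexified reflection representation, where $\zeta$ is a primitive $p$th root of unity. By Springer's theorem \cite[Theorem 3.4]{Springer}, the largest dimension of such an eigenspace is the number of degrees divisible by $p$.
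\end{proof}

\section{Reduction to simple groups}\label{s:red}

\begin{prop}\label{prop:red}
Theorem~\ref{th:simple} implies Theorem~\ref{th:main}.
\end{prop}

\begin{proof}
We use induction on $|G|$. By the It\^o--Michler theorem, we may assume that $n_p(G)\ge1$. Let $N$ be a minimal normal subgroup of $G$, and let $\nu=n_p(G)-n_p(G/N)$ be the number of $p$-singular characters whose kernel does not contain $N$. By induction,
\[
\dl(P)\le \dl(P\cap N)+\dl(PN/N)\le \dl(P\cap N)+n_p(G/N)+1.
\]
So we are done if $\dl(P\cap N)\le\nu$, and in particular if $p\nmid|N|$.

Suppose that $N=S\times\dots\times S$ with $S$ nonabelian simple. Let $\theta$ run over representatives of the $\Aut(S)$-orbits of $p$-singular characters of $S$. The characters $\theta\times1\times\dots\times1$ lie in different $G$-orbits, and every irreducible character of $G$ above one of them is $p$-singular. Thus $\nu\ge n_p^*(S)\ge\dl(P\cap N)$, by Theorem~\ref{th:simple}.

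There remains the case where $N$ is an abelian $p$-group and $\nu=0$. Let $1_N\ne\lambda\in\Irr(N)$, and let $T$ be its stabilizer in $G$. By the Clifford correspondence, $|G:T|\psi(1)$ is prime to $p$ for every $\psi\in\Irr(T|\lambda)$. For such a $\psi$, the linear character $\det\psi$ restricts to $N$ as $\lambda^{\psi(1)}$, so some power $\mu$ of $\det\psi$ extends $\lambda$. Now $\mu\beta\in\Irr(T|\lambda)$ for all $\beta\in\Irr(T/N)$, and hence $n_p(T/N)=0$. By the It\^o--Michler theorem, $T/N$ has an abelian Sylow $p$-subgroup. As $p\nmid|G:T|$, it follows that $P/N$ is abelian. Therefore $\dl(P)\le2\le n_p(G)+1$.
\end{proof}

\begin{example}
The last case occurs for $G=\Sym_4$ and $p=2$, with $1\ne P'\le N$. So one cannot conclude in this case that $N\cap P'=1$, as is done in the proof of \cite[Theorem 3.1]{CLST}. The results of that paper are not affected, since the last paragraph of the proof of \cite[Theorem 3.2]{CLST} covers the case.
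\end{example}

\section{Finite simple groups}\label{s:simple}

Throughout this section, $S$ is a finite nonabelian simple group, $P$ is a Sylow $p$-subgroup of $S$, and $d=\dl(P)$. If $P\ne1$, then $P$ is not normal, so $n_p^*(S)\ge1$ by the It\^o--Michler theorem. \emph{We therefore assume that $d\ge2$.} We shall often use the fact that characters of different degrees lie in different $\Aut(S)$-orbits.

\subsection{Sporadic groups}

We include here the Tits group and the smallest alternating groups.

\begin{lem}\label{lem:spor}
Theorem~\ref{th:simple} holds if $S$ is sporadic, ${}^2F_4(2)'$, or $\Alt_n$ with $n\le11$.
\end{lem}

\begin{proof}
Write $|P|=p^a$, so that $3\le a\le46$. Lemma~\ref{lem:pgroup}(a) gives $d\le1+\lfloor\log_2a\rfloor\le6$. The lists of degrees in the Atlas \cite{Atlas} show that, whenever $a\ge3$, the group $S$ has at least $1+\lfloor\log_2a\rfloor$ different character degrees divisible by $p$. (For example, when $p=2$, three degrees are required for each of $\mathrm M_{11}$ and $\mathrm M_{22}$; they are $10,16,44$ and $154,210,280$.)
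\end{proof}

\subsection{Alternating groups}

\begin{lem}\label{lem:alt}
Theorem~\ref{th:simple} holds if $S=\Alt_n$ with $n\ge12$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pgroup}(b), $n\ge p^d$. Now $p^d\ge2pd$ unless $p^d\in\{4,8,9\}$, and in those cases $2pd\le12$. Hence $n\ge2pd$.

For $1\le j\le d$ we define a partition $\lambda_j$ of $n$, and compute the degree of the corresponding character $\chi_j$ of $\Sym_n$ from the hook length formula. If $p\nmid n$, put $k=jp$ and
\[
\lambda_j=(n-k+1,1^{k-1}),\qquad \chi_j(1)=\frac kn\binom nk .
\]
If $p\mid n$, put $k=jp-1$ and
\[
\lambda_j=(n-k,2,1^{k-2}),\qquad \chi_j(1)=\frac{n(k-1)(n-k-1)}{k(n-1)}\binom{n-1}{k-1}.
\]
The second definition makes no sense when $p=2$ and $j=1$. There we take $\lambda_1=(n-5,4,1)$, for which $\chi_1(1)=n(n-1)(n-2)(n-4)(n-8)/30$.

In each case the formula shows that $p\mid\chi_j(1)$. The $\lambda_j$ are distinct, and each has its first row longer than its first column. So the $\chi_j$ restrict to $d$ distinct irreducible characters of $\Alt_n$, all fixed by $\Aut(S)=\Sym_n$.
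\end{proof}

\subsection{Groups of Lie type: notation and small rank}

From now on, $S=G/\bZ(G)$ with $G=\bG^F$, where $\bG$ is a simply connected simple algebraic group of rank $r$ in characteristic $\ell$ and $F$ is a Steinberg endomorphism. Let $W$ be the Weyl group, and let $q$ be the usual field parameter; for the Suzuki and Ree groups, $q$ is an odd power of $\ell$. Since $P$ is a quotient of a Sylow $p$-subgroup of $G$, the conclusions of Lemma~\ref{lem:weyl} hold for $d$.

\begin{lem}\label{lem:small}
Theorem~\ref{th:simple} holds for the Suzuki and Ree groups and for ${}^3D_4(q)$. It also holds for $\PSL_2(q)$ and $\PSL_3(\eps q)$ if $p\ne\ell$, and for $G_2(q)$ if $p=\ell$.
\end{lem}

\begin{proof}
The Sylow $2$-subgroups of ${}^2G_2(q)$ are abelian \cite{Ward}, and the Sylow $3$-subgroups of $\PSL_3(\eps q)$ are cyclic if $3\mid q+\eps$. So Lemma~\ref{lem:weyl} leaves only the cases in Table~\ref{tab}, with the bounds on $d$ shown there. Each row lists the required number of different character degrees divisible by $p$. Those for $\PSL_2(q)$ are classical, those for $\PSL_3(\eps q)$ are in \cite{SF}, and the others are unipotent degrees from \cite[\S13.9]{Carter}.
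\end{proof}

\begin{table}[ht]
\caption{Groups of small rank. Here $u=(q^2-q+1)(q^4-q^2+1)$.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcl}
\hline
$S$ & $p$ & $d\le$ & degrees divisible by $p$\\ \hline
$\PSL_2(q)$, $q\ge7$ odd & $2$ & $2$ & $q-1,\ \ q+1$\\
$\PSL_3(\eps q)$ & $p\mid q-\eps$ & $2$ & $q^3-\eps,\ \ (q-\eps)(q^2-1)$\\
$G_2(q)$, $q\ge3$ & $\ell$ & $3$ & $q^6,\ \ \frac12q(q+1)(q^3+1),\ \ \frac12q(q-1)(q^3-1)$\\
${}^3D_4(q)$ & $2$ or $\ell$ & $4$ & $\frac12q^3(q^3\pm1)^2,\ \ \frac12q^3(q\pm1)^2(q^4-q^2+1)$\\
 & $3\ne\ell$ & $2$ & the two of these for which $3\mid q\pm1$\\
${}^2B_2(q)$, $q\ge8$ & $2$ & $2$ & $q^2,\ \ (q-1)\sqrt{q/2}$\\
${}^2G_2(q)$, $q\ge27$ & $3$ & $3$ & $q^3,\ \ q(q^2-q+1),\ \ (q^2-1)\sqrt{q/3}$\\
${}^2F_4(q)$, $q\ge8$ & $2$ & $4$ & $q^{12},\ \ qu,\ \ q^5u,\ \ (q^2-1)(q^3+1)\sqrt{q/2}$\\
 & $3$ & $2$ & $qu,\ \ q^5u$\\ \hline
\end{tabular}
\end{table}

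\emph{The cases covered by Lemma~\ref{lem:small} are excluded in what follows.} Let $\bG^*$ be the dual group, $G^*=(\bG^*)^F$, and $S^*=[G^*,G^*]$. Then $S^*=H/\bZ(H)$, where $H=\bH^F$ and $\bH$ is the simply connected cover of $\bG^*$. The group $S^*$ is simple, of the same type as $S$ except that $B_r$ and $C_r$ are interchanged.

The set $\Irr(G)$ is partitioned into Lusztig series $\cE(G,s)$, indexed by the classes of semisimple elements $s\in G^*$. We need three standard facts about them.
\begin{itemize}
\item If $s\in S^*$, then the members of $\cE(G,s)$ are trivial on $\bZ(G)$, and so are characters of $S$ \cite[Lemma 4.4]{NT}.
\item An automorphism of $S$ lifts to $G$ and maps $\cE(G,s)$ to a series $\cE(G,s')$ with $o(s')=o(s)$ \cite[Corollary 2.4]{NTT}. Thus \emph{semisimple elements of $S^*$ of different orders give characters in different $\Aut(S)$-orbits.}
\item The degrees in $\cE(G,s)$ are the numbers $|G^*:\bC_{G^*}(s)|_{\ell'}\,\psi(1)$, where $\psi$ runs over the irreducible characters of $\bC_{G^*}(s)$ lying above unipotent characters of $\bC^\circ_{\bG^*}(s)^F$ \cite[\S2.6]{GM}.
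\end{itemize}

\begin{lem}\label{lem:series}
Let $s\in S^*$ be semisimple.
\begin{enumerate}[\rm(a)]
\item If $p\ne\ell$ and $p$ divides $|\bN_{S^*}(\langle s\rangle):\bC_{S^*}(s)|$, then all members of $\cE(G,s)$ are $p$-singular.
\item If $s$ commutes with an element of order $\ell$ in $\bG^*$, then $\cE(G,s)$ contains a character of degree prime to $\ell$ and a character of degree divisible by $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $p$ divides $|S^*:\bC_{S^*}(s)|$, which divides $|G^*:\bC_{G^*}(s)|$. In (b), $\bC^\circ_{\bG^*}(s)$ is not a torus, so the Steinberg character of $\bC^\circ_{\bG^*}(s)^F$ has degree divisible by $\ell$. Take $\psi$ to be trivial for the first character, and to lie above the Steinberg character for the second.
\end{proof}

\subsection{Groups of Lie type in non-defining characteristic}

Assume that $p\ne\ell$. Put $\eps=-1$ in types ${}^2A_r$, ${}^2E_6$, and ${}^2D_r$ with $r$ odd, and put $\eps=1$ otherwise. The order formulas \cite[\S2.9]{Carter} show that $(\eps q)^k-1$ divides $|H|$ for every degree $k$ of $W$. Also, $|\bZ(H)|$ divides $4$ or $q-\eps$.

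\begin{lem}\label{lem:power}
Let $s\in S^*$ be semisimple. If $p$ divides the multiplicative order of $\eps q$ modulo $o(s)$, then all members of $\cE(G,s)$ are $p$-singular.
\end{lem}

\begin{proof}
Lift $s$ to a semisimple element $x\in H$, and choose an $\bH$-conjugate $y$ of $x$ in a maximally split torus $\bT$. Since $F(x)=x$, the elements $F(y)$ and $F^2(y)$ are also conjugate to $x$. We have $F(y)=\tau(y)^q$, where $\tau$ is the graph automorphism defining the twist. Semisimple elements of $\bH$ have connected centralizers, so by the Lang--Steinberg theorem, any power of $x$ that is conjugate to $x$ in $\bH$ is conjugate to $x$ in $H$.

Unless the type is ${}^2D_r$ with $r$ even, the map $t\mapsto\tau(t)^{\eps}$ on $\bT$ is induced by an element of $W$, namely the identity or the longest element. Hence $s$ is conjugate to $s^{\eps q}$ in $S^*$, and Lemma~\ref{lem:series}(a) applies. In the remaining type, $\tau^2=1$ and $-1\in W$, so $s$ is conjugate to both $s^{q^2}$ and $s^{-1}$. Apply Lemma~\ref{lem:series}(a), using the first conjugacy if $p$ is odd and the second if $p=2$; note that $o(s)>2$.
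\end{proof}

\begin{prop}\label{prop:cross}
Theorem~\ref{th:simple} holds if $S$ is of Lie type and $p\ne\ell$.
\end{prop}

\begin{proof}
Let $b$ be the number of degrees of $W$ divisible by $p$, counted with multiplicity. By Lemma~\ref{lem:weyl}(b), we have $b\ge p^{d-2}$. Let $M$ be the set of multiples of $p$ that divide some degree of $W$, so that $p\in M$. Then $|M|\ge b$, unless $p=2$ and $W$ has type $D_r$ with $r$ even, in which case $|M|=b-1$ and $b\ge4$. (If $p$ is odd and a degree is repeated, then all degrees are even, and the element $p$ of $M$ makes up for the repetition.)

\smallskip
(1) \emph{Each $m\in M$ with $m\ge3$ gives an orbit.} We find a semisimple element $s_m\in S^*$ of odd order such that $\eps q$ has order $m$ modulo $o(s_m)$. Unless $(\eps q,m)$ is $(2,6)$ or $(-2,3)$, Zsigmondy's theorem \cite{Zs} gives a prime $z$ modulo which $\eps q$ has order $m$. This prime is odd, and divides $|H|$ but not $|\bZ(H)|$. So we may take $s_m$ of order $z$.

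In the two exceptional cases we take $s_m$ of order $9$. Such an element exists in $\PSU_4(2)\cong\Omega_6^-(2)$, and this group lies in each of the groups $S^*$ concerned. These are $\PSL_n(2)$ with $n\ge6$, $\PSU_n(2)$ with $n\ge4$, $\Sp_{2r}(2)$ with $r\ge3$, $\Omega^\pm_{2r}(2)$ with $r\ge4$, and the groups of types $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ with $q=2$, which contain $\Omega_8^+(2)$.

The orders $o(s_m)$ are distinct, so Lemma~\ref{lem:power} gives a different orbit of $p$-singular characters for each $m$.

\smallskip
(2) \emph{Assume that $p=2$.} Step (1) gives $|M|-1$ orbits, and we find two more. The highest root $\alpha$ of $\bH$ determines a subgroup $\SL_2(q)$ of $H$. As $q$ is odd, this contains a quaternion group, and hence an element $x$ of order $4$ that is conjugate to its inverse. In $\bH$, the element $x$ is conjugate to $\alpha^\vee(\sqrt{-1})$. Since the type is not $A_1$ or $A_2$, there are roots $\beta$ and $\gamma$ with $\langle\beta,\alpha^\vee\rangle=1$ and $\langle\gamma,\alpha^\vee\rangle=0$. The first shows that $x^2$ is not central, so that the image $s$ of $x$ in $S^*$ has order $4$. The second shows that $s$ centralizes a root subgroup. By both parts of Lemma~\ref{lem:series}, the series $\cE(G,s)$ contains characters of two different even degrees.

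Hence $n_2^*(S)\ge|M|+1$. This is at least $2^{d-2}+1$ if $|M|\ge b$, and at least $\max\{4,2^{d-2}\}$ otherwise. Both numbers are at least $d$.

\smallskip
(3) \emph{Assume that $p$ is odd.} Step (1) gives $n_p^*(S)\ge|M|\ge3^{d-2}$. This suffices unless $d=2$ and $M=\{p\}$. In that case it is enough to find a $p$-singular character in the series $\cE(G,1)$ of unipotent characters.

Since $M=\{p\}$, the odd prime $p$ is itself a degree. So $W$ has type $A_r$ with $r\ge3$, type $D_p$ with $p\ge5$, or type $E_6$ with $p=5$. In these types, $|G|_{\ell'}=\prod_k|(\eps q)^k-1|$, where $k$ runs over the degrees. Let $e$ be the order of $\eps q$ modulo $p$. A cyclotomic value $\Phi_m(\eps q)$ is divisible by $p$ only if $m=ep^i$ for some $i\ge0$. If $e>1$, then $ep\notin M$, so $p$ divides only one of the distinct cyclotomic factors in the order formula. Then $P$ is abelian \cite[Theorem 25.14]{MT}, a contradiction. Thus $\eps q\equiv1\pmod p$.

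In the types listed, $W$ has no normal Sylow $p$-subgroup, so by the It\^o--Michler theorem it has a $p$-singular character $\phi$. The generic degree $D_\phi$ is a rational polynomial with $D_\phi(1)=\phi(1)$, the denominators of its coefficients involve only bad primes, and $|D_\phi(\eps q)|$ is the degree of a unipotent character of $G$ (see \cite[\S\S13.5, 13.8, 13.9]{Carter}; for $\eps=-1$ this is Ennola duality). As $p$ is a good prime in these types,
\[
D_\phi(\eps q)\equiv D_\phi(1)=\phi(1)\equiv0\pmod p.\qedhere
\]
\end{proof}

\subsection{Groups of Lie type in defining characteristic}

Outside type $A$, we again separate characters by the orders of semisimple elements.

\begin{prop}\label{prop:def}
Theorem~\ref{th:simple} holds if $S$ is of Lie type and $p=\ell$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:weyl}(a), we have $2^{d-1}<h$. If $S=\PSL_{r+1}(\pm q)$, then $h=r+1$, and so $d\le r$. For $1\le i\le r$, the degree of the unipotent character labelled by $(r+1-i,1^i)$ has $p$-part $q^{i(i+1)/2}$ \cite[\S13.8]{Carter}. This gives $r$ orbits.

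In the other types, define $t$ as follows.
\[
\begin{array}{c|cccc}
\text{type} & B_r,\ C_r & D_r,\ {}^2D_r & F_4,\ E_6,\ {}^2E_6 & E_7,\ E_8\\ \hline
h & 2r & 2r-2 & 12 & 18,\ 30\\
t & r & r-1 & 4 & 5
\end{array}
\]
Then $h\le2^t$, so $d\le t$. Up to centres, both $D_r(q)$ and ${}^2D_r(q)$ contain $B_{r-1}(q)$, both $E_6(q)$ and ${}^2E_6(q)$ contain $F_4(q)>B_4(q)$, and both $E_7(q)$ and $E_8(q)$ contain $D_6(q)>B_5(q)$. So $S^*$ has a section $K$ that is either $\operatorname{PSp}_{2t}(q)$, or $\Omega_{2t+1}(q)$ with $q$ odd and $t\ge3$.

For $1\le i<t$, Zsigmondy's theorem gives a prime $z_i$ modulo which $q^2$ has order $i$; there are no exceptions, since the base is a square. If $K$ is symplectic, it contains a central product $\Sp_2(q)\circ\Sp_{2t-2}(q)$. Otherwise it contains $\Omega_3(q)\times\Omega^\pm_{2t-2}(q)$ for both signs. The first factor has order divisible by $p$, and the second, for a suitable sign, has order divisible by $z_i$. So $K$, and hence $S^*$, has an element of order $pz_i$.

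Thus $S^*$ has semisimple elements of the $t$ different orders $1,z_1,\dots,z_{t-1}$, each commuting with an element of order $p$. Lemma~\ref{lem:series}(b) gives $n_p^*(S)\ge t\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
By the classification of finite simple groups, every case is covered by Lemmas~\ref{lem:spor}, \ref{lem:alt} and~\ref{lem:small} and Propositions~\ref{prop:cross} and~\ref{prop:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Theorem~\ref{th:simple} with Proposition~\ref{prop:red}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carter} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, New York, 1985.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{CLST} J.~P. Cossey, M.~L. Lewis, A.~A. Schaeffer Fry and H.~P. Tong-Viet, Sylow subgroups and the number of irreducible characters of degrees divisible by a prime $p$, arXiv:2511.20861.

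\bibitem{DNT} S. Dolfi, G. Navarro and P.~H. Tiep, Primes dividing the degrees of the real characters, \emph{Math. Z.} \textbf{259} (2008), 755--774.

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, Cambridge, 2020.

\bibitem{GGLMNT} D. Goldstein, R.~M. Guralnick, M.~L. Lewis, A. Moret\'o, G. Navarro and P.~H. Tiep, Groups with exactly one irreducible character of degree divisible by $p$, \emph{Algebra Number Theory} \textbf{8} (2014), 397--428.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{IMNT} I.~M. Isaacs, A. Moret\'o, G. Navarro and P.~H. Tiep, Groups with just one character degree divisible by a given prime, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6521--6547.

\bibitem{JZ} F. Jiang and Y. Zeng, Principal $p$-blocks with exactly one irreducible character of degree divisible by $p$, arXiv:2612.03918.

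\bibitem{MT} G. Malle and D. Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, Cambridge, 2011.

\bibitem{MST} A. Moret\'o, J. Sangroniz and A. Turull, Sylow subgroups and the number of conjugacy classes of $p$-elements, \emph{J. Algebra} \textbf{275} (2004), 668--674.

\bibitem{MoT} A. Moret\'o and P.~H. Tiep, Prime divisors of character degrees, \emph{J. Group Theory} \textbf{11} (2008), 341--356.

\bibitem{Navarro} G. Navarro, Variations on the It\^o--Michler theorem on character degrees, \emph{Rocky Mountain J. Math.} \textbf{46} (2016), 1363--1377.

\bibitem{NavarroBook} G. Navarro, \emph{Character theory and the McKay conjecture}, Cambridge Univ. Press, Cambridge, 2018.

\bibitem{NT} G. Navarro and P.~H. Tiep, Characters of relative $p'$-degree over normal subgroups, \emph{Ann. of Math.} \textbf{178} (2013), 1135--1171.

\bibitem{NTT} G. Navarro, P.~H. Tiep and A. Turull, Brauer characters with cyclotomic field of values, \emph{J. Pure Appl. Algebra} \textbf{212} (2008), 628--635.

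\bibitem{SF} W.~A. Simpson and J.~S. Frame, The character tables for $\mathrm{SL}(3,q)$, $\mathrm{SU}(3,q^2)$, $\mathrm{PSL}(3,q)$, $\mathrm{PSU}(3,q^2)$, \emph{Canad. J. Math.} \textbf{25} (1973), 486--494.

\bibitem{Springer} T.~A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974), 159--198.

\bibitem{SS} T.~A. Springer and R. Steinberg, Conjugacy classes, in: \emph{Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. 131, Springer, Berlin, 1970, 167--266.

\bibitem{Ward} H.~N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{121} (1966), 62--89.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}
\end{document}
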